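\documentclass[preprint,1p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}
\title{The Sharp Exponent for Global Existence in a One Dimensional Nonlinear Peridynamic Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bounded solutions of the peridynamic equation of an infinite elastic bar, with a nonnegative kernel and
a force $w$ of polynomial growth whose potential $W$ is nonnegative. Erbay, Erkip and Muslu proved global existence
when $|w|^q\le CW$ with $q\ge 4/3$, which covers powers up to the cubic one. We prove global existence when
$|w|^q\le C(1+W)$ with $q\ge1$, and we show by an example of finite-time blow-up that this fails for every $q<1$.
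In particular, powers of all degrees give global solutions. The kernel need only lie in $L^1\cap L^2$, and for a
bounded kernel with finite horizon the result for powers holds for arbitrary bounded data.
\end{abstract}
\end{frontmatter}

\section{Introduction}

This paper is concerned with the lifespan of solutions of the peridynamic equation
\begin{equation}\label{eq}
 u_{tt}=\int_{\R}\alpha(y-x)\,w(u(y,t)-u(x,t))\,dy,\qquad x\in\R,\quad t>0,
\end{equation}
subject to
\begin{equation}\label{data}
 u(x,0)=\varphi(x),\qquad u_t(x,0)=\psi(x).
\end{equation}
We always assume that $\alpha\in L^1(\R)$ is even, nonnegative and nonzero, that $w\in C^1(\R)$ is odd, and that
\[
 W(\eta)=\int_0^\eta w(\rho)\,d\rho\ge0\qquad\text{for all }\eta\in\R .
\]
Our subject is the role of the exponent $q$ in the condition
\begin{equation}\label{Hq}
 |w(\eta)|^q\le C\,(1+W(\eta))\qquad\text{for all }\eta\in\R,
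\end{equation}
for forces of polynomial growth, that is, $|w(\eta)|\le C(1+|\eta|)^\nu$ for some $\nu$. We prove that solutions
with data in $L^2(\R)\cap L^\infty(\R)$ are global if $q\ge1$ and $\alpha\in L^r(\R)$ with $1/q+1/r\le3/2$. We then
remove every decay assumption on the data, when $\alpha$ is bounded with compact support and $1+W$ is comparable to
a power. Finally we construct a solution that blows up in finite time although \eqref{Hq} holds for all $q<1$.
Thus $q=1$ is the exact threshold, and it belongs to the range of global existence.

Equation \eqref{eq} describes the longitudinal motion of a homogeneous bar in Silling's peridynamic theory
\cite{silling}. The unknown $u$ is the displacement, and the bond joining two material points carries the force
$\alpha w$ and stores the energy $\alpha W$. Our sign assumptions make the conserved energy nonnegative. The equation
has no smoothing effect, however, so a bound on the energy does not prevent very large displacements on very small sets.

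The Cauchy problem \eqref{eq}--\eqref{data} was studied by Erbay, Erkip and Muslu \cite{EEM}. They proved local
well-posedness in several spaces of bounded functions and showed that a solution can only break down in the
$L^\infty$ norm. They obtained global existence for sublinear $w$, and also under the hypotheses
\begin{equation}\label{old}
 \alpha\in L^1\cap L^\infty,\qquad \varphi,\psi\in L^1\cap L^\infty,\qquad |w|^q\le CW\ \text{ with }q\ge\tfrac43 .
\end{equation}
For $w(\eta)=|\eta|^{\nu-1}\eta$ this means $\nu\le3$. Their blow-up theorem requires negative energy, so it does not
apply when $W\ge0$. Later, Emmrich and Puhst treated globally Lipschitz forces \cite{EP1} and constructed weak and
measure-valued solutions for superlinear forces \cite{EP2}; see also their survey \cite{EP3}. Coclite, Dipierro,
Maddalena and Valdinoci \cite{CDMV} obtained global weak solutions for powers of any degree with a non-integrable
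kernel, with uniqueness when the leading term is linear. These weak solutions are built by compactness in energy
spaces. For bounded solutions with an integrable kernel and a superlinear power, we know of no result beyond \eqref{old}.

Our proof of global existence starts from the pointwise energy density and its evolution law, both taken from
\cite{EEM}. The new step is to bound the force through the displacement, and the displacement through the highest
potential barrier that a particle can have crossed. For data without decay we use weighted local energies, a method
familiar from infinite anharmonic lattices \cite{LLL,BM}. Here it has to be combined with an uneven division of the
energy of each bond between its two ends. Designing a potential in order to force unbounded motion is an old idea, going back
at least to Littlewood \cite{littlewood}, and Tao \cite{tao} used it for defocusing wave systems. The mechanism in our
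example is different from theirs.

Section 2 recalls the local theory and proves a continuation criterion. Section 3 contains the two global existence
theorems. Section 4 contains the blow-up example and ends with the questions that we leave open.

The letters $C$ and $c$ stand for positive constants that may change from line to line. We write $\|\cdot\|_p$ for
the norm of $L^p(\R)$, $|D|$ for the measure of a set $D$, and $*$ for convolution in $x$. We put
\[
 A=\|\alpha\|_1,\qquad V=1+W .
\]
The variable $t$ is often omitted. Solutions are represented so that $t\mapsto u(x,t)$ is of class $C^2$ for almost every $x$.

\section{Local Solutions and a Continuation Criterion}

We use the following result from Sections 2 and 4.1 of \cite{EEM}.

\begin{theorem}[\cite{EEM}]\label{local}
Let $1\le p\le\infty$ and let $X$ be $L^p(\R)\cap L^\infty(\R)$ or $C_b(\R)$. If $w\in C^2(\R)$, then $X$ may also be
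$C_b^1(\R)$ or $W^{1,p}(\R)$. For $\varphi,\psi\in X$, the problem \eqref{eq}--\eqref{data} has a unique maximal
solution $u\in C^2([0,T_{\max}),X)$. If $T_{\max}<\infty$, then $\limsup_{t\to T_{\max}^-}\|u(t)\|_\infty=\infty$.
\end{theorem}

The energy identity is stated in \cite{EEM} for data in $L^1\cap L^\infty$. The same proof works in $L^2\cap L^\infty$.

\begin{lemma}\label{energy}
If $\varphi,\psi\in L^2(\R)\cap L^\infty(\R)$, then
\[
 E=\frac12\|u_t\|_2^2+\frac12\int_{\R^2}\alpha(y-x)W(u(y)-u(x))\,dy\,dx
\]
is finite and constant on $[0,T_{\max})$.
\end{lemma}

\begin{proof}
On bounded sets $|w(\eta)|\le C|\eta|$ and $W(\eta)\le C\eta^2$, so all integrals below converge absolutely. Since
$\alpha(y-x)w(u(y)-u(x))$ is antisymmetric in $(x,y)$,
\[
 \int_\R u_tu_{tt}\,dx=-\frac12\int_{\R^2}\alpha(y-x)w(u(y)-u(x))\,(u_t(y)-u_t(x))\,dy\,dx .
\]
This says that $E'=0$.
\end{proof}

Both global existence theorems will follow from the next lemma.

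\begin{lemma}\label{cont}
Let $w$ have polynomial growth and satisfy \eqref{Hq} with $q\ge1$. Let $u\in C^2([0,T),L^\infty(\R))$ be a solution,
with $T<\infty$. Suppose there are constants $K$ and $C$ such that, for all $x\in\R$ and $t<T$,
\begin{align}
 \int_{\{y:\,|u(y,t)|\le K\}}\alpha(y-x)\,dy&\ge A/2,\label{ca}\\
 (\alpha*|u_t|)(x,t)&\le C\left(1+\|u_t(t)\|_\infty^2\right)^{1-1/q}.\label{cb}
\end{align}
Then $\|u(t)\|_\infty$ is bounded on $[0,T)$.
\end{lemma}

\begin{proof}
If $V$ is bounded, so are $w$ and $u_{tt}$, and we are done. Assume therefore that
$V^*(R)=\max_{|\eta|\le R}V(\eta)$ tends to infinity. Since $V^*(R)\le C(1+R)^{\nu+1}$, there is a sequence
$R_k\to\infty$ with
\begin{equation}\label{doubling}
 V^*(2R_k)\le2^{\nu+2}\,V^*(R_k).
\end{equation}
Otherwise $V^*(2^k)$ would grow at least like $2^{(\nu+2)k}$.

Define
\[
 e(x,t)=\frac12u_t(x,t)^2+\int_\R\alpha(y-x)V(u(y,t)-u(x,t))\,dy .
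\]
By \eqref{eq},
\begin{equation}\label{et}
 e_t(x,t)=\int_\R\alpha(y-x)\,w(u(y,t)-u(x,t))\,u_t(y,t)\,dy .
\end{equation}
Since $q\ge1$ and $V\ge1$, condition \eqref{Hq} gives $|V'|\le CV$. Hence $V(\eta+s)\ge \exp(-C|s|)V(\eta)$. As $V$ is
even, \eqref{ca} yields a constant $c_0>0$ such that
\begin{equation}\label{barrier}
 e(x,t)\ge c_0V(u(x,t)).
\end{equation}

The function $M(t)=\max_{s\le t}\|e(s)\|_\infty$ is continuous and nondecreasing. Suppose it is unbounded on $[0,T)$.
Put $h_k=c_0V^*(R_k)$, and take $k$ so large that $h_k>2M(0)$ and $V^*(R_k)>V^*(\|\varphi\|_\infty)$. Let $s_k<s_k'$ be
the first times at which $M$ equals $h_k/2$ and $h_k$. Both sequences tend to $T$.

Choose $\eta_k\in(\|\varphi\|_\infty,R_k]$ with $V(\eta_k)=V^*(R_k)$. For $t<s_k'$, \eqref{barrier} shows that
$|u(x,t)|\ne\eta_k$. By continuity in $t$ we get $|u(x,t)|<R_k$. On $[0,s_k')$ we therefore have, by \eqref{Hq} and
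\eqref{doubling},
\[
 |w(u(y)-u(x))|\le CV^*(2R_k)^{1/q}\le Ch_k^{1/q},\qquad \|u_t\|_\infty^2\le2h_k .
\]
Now \eqref{et} and \eqref{cb} give $\|e_t\|_\infty\le Ch_k$, with $C$ independent of $k$. Integrating from $s_k$ to
$s_k'$, we obtain $h_k/2\le Ch_k(s_k'-s_k)$. This is impossible because $s_k'-s_k\to0$.

So $M$ is bounded. Hence $u_t$ is bounded, and so is $u$.
\end{proof}

\section{Global Existence}

\subsection{Data of finite energy}

\begin{theorem}\label{main}
Let $w$ have polynomial growth and satisfy \eqref{Hq} with $q\ge1$. Let $\alpha\in L^1(\R)\cap L^r(\R)$, where
$1\le r\le\infty$ and
\[
 \frac1q+\frac1r\le\frac32 .
\]
Then for all $\varphi,\psi\in L^2(\R)\cap L^\infty(\R)$ the problem \eqref{eq}--\eqref{data} has a unique solution in
$C^2([0,\infty),L^2(\R)\cap L^\infty(\R))$.
\end{theorem}

\begin{proof}
If $r>2$, then $\alpha\in L^2$ and the hypothesis also holds with $r=2$. So we may assume $r\le2$. Suppose that
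$T=T_{\max}<\infty$. By Lemma \ref{energy},
\[
 \|u_t(t)\|_2\le\sqrt{2E},\qquad \|u(t)\|_2\le\|\varphi\|_2+T\sqrt{2E}.
\]
Thus the set where $|u(\cdot,t)|>K$ has measure at most $CK^{-2}$. Since $\alpha$ is integrable, \eqref{ca} holds for
large $K$. Let $r'\ge2$ be the exponent dual to $r$. Then
\[
 \|\alpha*|u_t|\|_\infty\le\|\alpha\|_r\|u_t\|_{r'}
 \le\|\alpha\|_r\|u_t\|_2^{2/r'}\|u_t\|_\infty^{2/r-1}.
\]
Since $2/r-1\le2(1-1/q)$, this gives \eqref{cb}. By Lemma \ref{cont}, $u$ is bounded on $[0,T)$, which contradicts
Theorem \ref{local}.
\end{proof}

\begin{remark}
If $q>1$, then \eqref{Hq} says that $V^{1-1/q}$ is Lipschitz, so polynomial growth is automatic. Hence
Theorem \ref{main} contains the case \eqref{old}. For $w(\eta)=|\eta|^{\nu-1}\eta$ we have $q=(\nu+1)/\nu$, and the theorem
applies to every $\nu\ge1$ provided that
\[
 \alpha\in L^1(\R)\cap L^r(\R),\qquad r=\frac{2(\nu+1)}{\nu+3}<2 .
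\]
In the cubic case $L^{4/3}$ replaces $L^\infty$. A singularity $|x|^{-1/2}$ of the kernel is allowed for all $\nu$.
\end{remark}

\subsection{Bounded data}

We now let the energy be infinite. The following lemma replaces the energy identity.

\begin{lemma}\label{ul}
Let $\alpha$ be bounded and supported in $[-1,1]$, with $A=1$. Assume that, for some $p\ge1$,
\begin{equation}\label{power}
 c(1+|\eta|)^p\le V(\eta)\le C(1+|\eta|)^p,\qquad |w(\eta)|\le CV(\eta).
\end{equation}
If $u\in C^2([0,T),L^\infty(\R))$ is a solution and $T<\infty$, then
\[
 \sup_{t<T}\ \sup_{x\in\R}\int_{x-1}^{x+1}u_t(y,t)^2\,dy<\infty .
\]
\end{lemma}

\begin{proof}
In the double integrals below, $\alpha$ is evaluated at $y-x$, and $w$ and $V$ at $u(y)-u(x)$. Set
\[
 g(x)=\int_\R\alpha(y-x)V(u(y)-u(x))\,dy\ge1,\qquad \bar u=\alpha*u,
\]
\[
 m=\left(1+(u-\bar u)^2\right)^{p/2},\qquad \kappa(x,y)=\frac{m(x)}{m(x)+m(y)} .
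\]
We assign the fraction $\kappa(x,y)$ of the energy of the bond $\{x,y\}$ to the end $x$. Note that
$\kappa(x,y)+\kappa(y,x)=1$.

Jensen's inequality and \eqref{power} give $m\le Cg$. They also give, for $Z(x,y)=|\bar u(y)-\bar u(x)|^p$,
\[
 \int_\R\alpha(y-x)Z\,dy\le\int_{\R^2}\alpha(y-x)\alpha(\zeta)|u(y+\zeta)-u(x+\zeta)|^p\,d\zeta\,dy\le C(\alpha*g)(x).
\]
Moreover $V(u(y)-u(x))\le C(m(x)+m(y)+Z)$, so that $\kappa(y,x)V\le C(m(y)+Z)$. Therefore
\begin{equation}\label{share}
 \int_\R\alpha(y-x)\,\kappa(y,x)\,V(u(y)-u(x))\,dy\le C(\alpha*g)(x).
\end{equation}

For $R\ge1$ and $a\in\R$, let $\chi(x)=\exp(-|x-a|/R)$ and
\[
 \tilde\chi(x,y)=\chi(x)\kappa(x,y)+\chi(y)\kappa(y,x),\qquad
 E_a=\frac12\int_\R\chi u_t^2\,dx+\frac12\int_{\R^2}\alpha\tilde\chi V\,dy\,dx .
\]
Put $\mathcal E(t)=\sup_aE_a(t)$. This is finite and continuous on $[0,T)$. In what follows the constants do not depend on $a$
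or $R$. For $|x-y|\le1$ the weights $\chi(x)$, $\chi(y)$ and $\tilde\chi(x,y)$ are comparable, and
$|\chi(x)-\chi(y)|\le C\chi(x)/R$. Since $\alpha$ is bounded, it follows that
\begin{equation}\label{compare}
 \int_\R\chi\,(u_t^2+g)\,dx\le CE_a,\qquad \|\alpha*g\|_\infty\le C\mathcal E .
\end{equation}

We have $\chi(x)-\tilde\chi(x,y)=(\chi(x)-\chi(y))\kappa(y,x)$ and
\[
 \tilde\chi_t=(\chi(x)-\chi(y))\,\kappa(x,y)\kappa(y,x)\left(\frac{m_t(x)}{m(x)}-\frac{m_t(y)}{m(y)}\right).
\]
Differentiate $E_a$, use \eqref{eq}, and exchange $x$ and $y$ in the terms containing $u_t(y)$ or $m_t(y)$. The result is
\[
 E_a'=\int_{\R^2}\alpha\,(\chi(x)-\chi(y))\,\kappa(y,x)
 \left[w\,u_t(x)+\kappa(x,y)V\frac{m_t(x)}{m(x)}\right]dy\,dx .
\]
Here $|w|\le CV$ and $|m_t/m|\le p\,(|u_t|+\alpha*|u_t|)$. By \eqref{share} and \eqref{compare},
\begin{align*}
 |E_a'|&\le\frac CR\int_\R\chi\,(\alpha*g)\,(|u_t|+\alpha*|u_t|)\,dx\\
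 &\le\frac CR\,\mathcal E^{1/2}\int_\R\chi\,(\alpha*g+u_t^2+\alpha*u_t^2)\,dx\le\frac CR\,\mathcal E^{3/2}.
\end{align*}
The data are bounded, so $\mathcal E(0)\le C_0R$ with $C_0$ independent of $R$. Hence
\[
 \mathcal E(t)\le C_0R+\frac CR\int_0^t\mathcal E(s)^{3/2}\,ds .
\]
Choose $R$ so large that $CT(2C_0)^{3/2}R^{1/2}<C_0R$. By continuity, $\mathcal E<2C_0R$ on $[0,T)$, and the lemma
follows from \eqref{compare}.
\end{proof}

\begin{theorem}\label{bounded}
Let $\alpha$ be bounded with compact support, and let \eqref{power} hold for some $p\ge1$. Then for all
$\varphi,\psi\in L^\infty(\R)$ the problem \eqref{eq}--\eqref{data} has a unique solution in $C^2([0,\infty),L^\infty(\R))$.
\end{theorem}

\begin{proof}
After rescaling $x$ and $t$, the kernel is as in Lemma \ref{ul}. Suppose that $T_{\max}<\infty$. The lemma bounds the
$L^2$ norm of $u_t$ on intervals of length $2$, uniformly in the interval and in $t<T_{\max}$. Integration in $t$ gives
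the same for $u$. The bound on $u_t$ gives \eqref{cb} with $q=1$. The bound on $u$ and Chebyshev's inequality give
\eqref{ca}. Lemma \ref{cont} now contradicts Theorem \ref{local}.
\end{proof}

\begin{remark}
Theorem \ref{bounded} covers all powers $|\eta|^{\nu-1}\eta$ with $\nu\ge1$ and all odd polynomials $w$ with $W\ge0$.
By Theorem \ref{local}, the solutions in Theorems \ref{main} and \ref{bounded} remain for all time in any of the spaces
$X$ that contains their data.
\end{remark}

\section{Blow Up in Finite Time}

One might expect from Theorem \ref{main} that nonnegative energy and polynomial growth alone imply global existence.
We show that they do not, even if \eqref{Hq} with $q=1$ fails only by a logarithmic factor.

\begin{theorem}\label{blow}
There exist an even, nonnegative, Lipschitz kernel $\alpha$ with compact support, an odd function $w\in C^\infty(\R)$
with $W\ge0$, and bounded data $\varphi,\psi$ with compact support, such that
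\begin{equation}\label{wb}
 |w(\eta)|\le C\eta^2\log^{26}(2+|\eta|),\qquad |w|\le C(1+W)\log^{26}(2+W),
\end{equation}
and $T_{\max}\le1$. In particular, $w$ has polynomial growth and satisfies \eqref{Hq} for every $q<1$.
\end{theorem}

The idea is as follows. The potential has a tall narrow spike at each distance $2^j$. Most of the bar has well spread
displacements, so a particle feels only a low average of each spike. At a time $t_j$, however, one piece of the bar has
nearly constant displacement, and the $j$th spike briefly acts as a high hill. A particle on the outer slope of this hill is
thrown outward so fast that it passes the next hill before that one rises. A shooting argument then finds a particle
on the outer slope of the next hill, and so on.

\subsection{The force, the kernel and the background motion}

Let $N$ be a large integer, to be fixed in the proofs. The constants $C$ and $c$ in this section are absolute; in
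particular, they do not depend on $N$. Let $\beta(s)=\exp(-1/(1-s^2))$ for $|s|<1$ and $\beta(s)=0$ otherwise. Then
$|\beta'|^2\le C\beta$, $\beta'\le0$ on $[0,\infty)$, and $\beta'\le-c$ on $[1/4,3/4]$. For $j\ge N$ put
\[
 d_j=2^j,\qquad \eps_j=j^{-16},\qquad H_j=4^jj^{10},
\]
\[
 P_j(\eta)=d_j^2\,\beta\!\left(\frac{4(|\eta|-d_j)}{d_j}\right),\qquad
 S_j(\eta)=H_j\,\beta\!\left(\frac{|\eta|-d_j}{\eps_j}\right),
\]
and define
\[
 W_n=\sum_{j=N}^n(P_j+S_j),\qquad W=\sum_{j\ge N}(P_j+S_j),\qquad w_n=W_n',\qquad w=W' .
\]
The $j$th term is supported in $\frac34d_j\le|\eta|\le\frac54d_j$. Hence $w$ and all $w_n$ vanish on $[-4,4]$, and they
agree with $w_k$ on $|\eta|\le\frac32d_k$ for $k\le n$. We have $|P_j'|\le CP_j^{1/2}\le Cd_j$ and
$|S_j'|\le C4^jj^{26}$, while $W\ge P_j\ge c4^j$ on the support of $S_j$. This proves \eqref{wb}.

The kernel is
\[
 \alpha(\zeta)=\max\{0,\,1-||\zeta|-2|\},
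\]
which is positive exactly when $1<|\zeta|<3$. Put
\[
 a_j=-\frac1j,\qquad \ell_j=a_j-a_{j-1},\qquad t_j=1-\frac1j,\qquad \tau_j=\frac1{4j^2},
\]
\[
 I_*=[-4,-\tfrac12]\cup[\tfrac12,3+a_{N-1}],\qquad I_j=(3+a_{j-1},3+a_j],\qquad B=I_*\cup\bigcup_{j\ge N}I_j .
\]
For $n\ge N$ the point $a_n$ interacts only with points of $B$, and
\begin{equation}\label{weight}
 \int_{I_j}\alpha(y-a_n)\,dy\ge\tfrac12\ell_j^2\ge\tfrac12j^{-4}\qquad(N\le j\le n).
\end{equation}
For $0\le t\le1$ define the background motion
\[
 U(y,t)=\begin{cases}
 y/4,&y\in I_*,\\
 (t-t_j)(y-3-a_{j-1})/\ell_j,&y\in I_j,\\
 0,&y\notin B.
 \end{cases}
\]
Since $|U|\le1$ and $U_{tt}=0$, the function $U$ solves \eqref{eq} with $w$ or with any $w_n$.

We call a function $v=U+z$ on $B\times[0,1]$ \emph{admissible} if it is $C^1$ in $t$, if $|z|,|z_t|\le1$, and if
\begin{align*}
 &|z(y,t)-z(y',t)|\le\tfrac18|y-y'| &&\text{for }y,y'\in I_*,\\
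 &|z(y,t)|\le\frac{\eps_j}{10},\quad |z(y,t)-z(y',t)|\le\frac{\eps_j}{10\ell_j}|y-y'| &&\text{for }y,y'\in I_j .
\end{align*}
Then $|v|,|v_t|\le2$. If $J$ is an interval of length $2\eps$, we have $|\{y\in I_*:v(y,t)\in J\}|\le16\eps$ and
\begin{equation}\label{nc1}
 |\{y\in I_k:v(y,t)\in J\}|\le\frac{4\eps\ell_k}{|t-t_k|}\qquad\text{if }|t-t_k|\ge\eps_k/5 .
\end{equation}
If $|t-t_j|\le\tau_j$ and $k\ne j$, then $|t-t_k|\ge\frac12\min\{j,k\}^{-2}$. Summing over $k\ne j$, we obtain
\begin{equation}\label{nc2}
 |\{y\in B\setminus I_j:v(y,t)\in J\}|\le Cj^2\eps\qquad\text{if }|t-t_j|\le\tau_j .
\end{equation}

\subsection{Acceleration of a single particle}

Fix an admissible $v$ and an integer $n\ge N$. For $N\le i\le n$, let $\xi_i(t;\theta)$ be the solution on $[0,1]$ of
\begin{equation}\label{test}
 \xi''=\int_\R\alpha(y-a_n)\,w_i(v(y,t)-\xi)\,dy,\qquad \xi(0)=0,\quad \xi'(0)=\theta .
\end{equation}
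It depends continuously on $\theta$, and $\xi_i(\cdot;0)=0$. The right-hand side equals $-\partial_\xi\Phi$, where
$\Phi(t,\xi)=\int\alpha(y-a_n)W_i(\xi-v(y,t))\,dy$. Both $\Phi$ and $|\partial_t\Phi|$ are at most $C4^ii^{26}$. Since
$(\frac12\xi'^2+\Phi)'=\partial_t\Phi$, there is an absolute constant $C_1$ with
\[
 |\xi_i'^2-\theta^2|\le C_14^ii^{26}.
\]
Define $\theta_0>0$ by $\theta_0^2=(C_1+16)4^NN^{26}$. Then $\xi_N'(\cdot;\theta_0)\ge4d_N$, and therefore
\begin{equation}\label{speed}
 \xi_N(t_N;\theta_0)\ge2d_N,\qquad |\xi_i'(t;\theta)|\le C2^ii^{13}\quad\text{for }0\le\theta\le\theta_0 .
\end{equation}

\begin{lemma}\label{eject}
Let $N$ be sufficiently large, $N\le j<n$, $i\in\{j,j+1\}$ and $0\le\theta\le\theta_0$. Suppose that
$\xi=\xi_i(\cdot;\theta)$ satisfies $\xi(t_j)=d_j+\eps_j/2$.
\begin{itemize}
\item[(i)] If $\xi'(t_j)\ge0$, then $\xi(t)=3d_j$ and $\xi'(t)>0$ for some $t\in(t_j,t_j+\tau_j)$.
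\item[(ii)] If $\xi'(t_j)\le0$, then $\xi(t)=3d_j$ and $\xi'(t)<0$ for some $t\in(t_j-\tau_j,t_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
All our estimates depend on $t$ only through $|t-t_j|$, so it is enough to prove (i). Let $|t-t_j|\le\tau_j$ and
$\xi\ge d_j$. Only the terms of $W_i$ with index $j$ or $j+1$ act, and we write \eqref{test} as
\[
 \xi''=f+f_0-\partial_\xi\Psi .
\]
Here $f_0$ comes from $P_j$ and $P_{j+1}$, so $|f_0|\le Cd_j$. The other terms are
\[
 f=-\int_{I_j}\alpha(y-a_n)S_j'(\xi-v)\,dy,
\]
\[
 \Psi=\int_{B\setminus I_j}\alpha(y-a_n)S_j(\xi-v)\,dy+\int_B\alpha(y-a_n)S_{j+1}(\xi-v)\,dy .
\]
The terms with index $j+1$ are omitted if $i=j$.

The first integral in $\Psi$ vanishes unless $|\xi-d_j|\le3$. By \eqref{nc2} it is at most $CH_j\eps_jj^2$, and its
partial derivatives are bounded by $CH_jj^2$. The second integral vanishes unless $|\xi-d_{j+1}|\le3$. By
\eqref{speed}, the particle can be there only when $|t-t_j|\ge cj^{-13}\ge\eps_j/5$. At such times \eqref{nc1} and
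\eqref{nc2} show that its integrand is supported on a set of measure at most $Cj^{11}\eps_j$. Along the trajectory we
therefore have
\begin{equation}\label{psi}
 0\le\Psi\le CH_jj^{-5},\qquad |\partial_t\Psi|\le CH_jj^{11},
\end{equation}
and $\partial_t\Psi=0$ unless $\xi$ is within distance $3$ of $d_j$ or $d_{j+1}$.

Next we estimate $f$. It vanishes for $\xi\ge d_j+3$. If $|t-t_j|\le\eps_j/10$, then $|v|\le\eps_j/5$ on $I_j$, so
$f\ge0$ for $\xi\ge d_j+\eps_j/2$. If in addition $\xi\le d_j+\frac{11}{20}\eps_j$, then
$(\xi-v-d_j)/\eps_j\in[\frac14,\frac34]$ on $I_j$, and \eqref{weight} gives
\[
 f\ge cj^{-4}H_j/\eps_j=cj^{12}H_j .
\]
For large $N$ this dominates the other forces, which are bounded there by $CH_jj^2+Cd_j$. Consequently $\xi$ reaches
$d_j+\frac{11}{20}\eps_j$ within time $C2^{-j}<\eps_j/10$, with velocity at least $2\sigma_j$, where
\[
 \sigma_j=c_1j^{-2}H_j^{1/2}=c_12^jj^3
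\]
and $c_1>0$ is an absolute constant.

Follow the motion from this moment for as long as $\xi'\ge\sigma_j$ and $\xi\le3d_j$. During this period
$t-t_j\le Cj^{-3}<\tau_j$. Also $\xi\le d_j+3$ is possible only while $t-t_j\le C2^{-j}<\eps_j/10$, so $f\ge0$
throughout. The time spent within distance $3$ of $d_j$ or $d_{j+1}$ is at most $12/\sigma_j$. We integrate the identity
\[
 \left(\tfrac12\xi'^2+\Psi\right)'=(f+f_0)\,\xi'+\partial_t\Psi
\]
and use \eqref{psi} to get
\[
 \tfrac12\xi'^2\ge2\sigma_j^2-CH_jj^{-5}-Cd_j^2-CH_jj^{11}/\sigma_j .
\]
Since $\sigma_j^2=c_1^2H_jj^{-4}$ and $d_j^2=H_jj^{-10}$, the last three terms are $o(\sigma_j^2)$ as $j\to\infty$.
For large $N$ the velocity thus stays strictly above $\sigma_j$, and the period ends with $\xi=3d_j$.
\end{proof}

\begin{lemma}\label{shoot}
Let $N$ be sufficiently large. For every admissible $v$ and every $n\ge N$ there is $\theta\in[0,\theta_0]$ such that
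$\max_{0\le t\le1}|\xi_n(t;\theta)|=d_n$.
\end{lemma}

\begin{proof}
We show by induction on $j=N,\dots,n$ that $\xi_j(t_j;\theta)\ge\frac32d_j$ for some $\theta\in[0,\theta_0]$. The case
$j=n$ gives the lemma, by continuity in $\theta$ and because $\xi_n(\cdot;0)=0$. The case $j=N$ is contained in \eqref{speed}.

Assume the claim for some $j<n$. By continuity there is $\theta\in[0,\theta_0]$ with $\xi_j(t_j;\theta)=d_j+\eps_j/2$.
The force on $\xi_j$ vanishes where $|\xi_j|\ge\frac54d_j+2$. So a particle that moves outward in this region, in either
direction of time, never returns. This has two consequences.

First, $\xi_j'(t_j)>0$. Otherwise Lemma \ref{eject}(ii) would give $\xi_j(0)\ge3d_j$. Second,
$|\xi_j|\le\frac54d_j+2$ on $[0,t_j]$. Hence $|\xi_j-v|\le\frac32d_j$ there, and $\xi_{j+1}=\xi_j$ on $[0,t_j]$.

We may now apply Lemma \ref{eject}(i) to $\xi_{j+1}$. It reaches $3d_j=\frac32d_{j+1}$ with positive velocity before the
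time $t_j+\tau_j<t_{j+1}$, and afterwards it moves freely. Thus $\xi_{j+1}(t_{j+1};\theta)\ge\frac32d_{j+1}$.
\end{proof}

\subsection{Construction of the solution}

It remains to replace single particles by sets of positive measure. Since $w_n$ is bounded and globally Lipschitz,
equation \eqref{eq} with the force $w_n$ has a global solution, defined at every $x$, for all bounded Borel data.

\begin{lemma}\label{stab}
For each $n\ge N$ there is a constant $\Lambda_n$ with the following properties. Let $u,\tilde u$ be solutions on $[0,1]$
with the force $w_n$ whose data agree outside a set $D$. Then $|u-\tilde u|\le\Lambda_n|D|$ outside $D$. If moreover
$D=(a_n-\delta,a_n)$, the function $v=u|_B$ is admissible, and $\tilde u$ has data $(0,\theta)$ on $D$, then
$|\tilde u(x,t)-\xi_n(t;\theta)|\le\Lambda_n\delta$ for $x\in D$.
\end{lemma}

\begin{proof}
The contributions of $D$ to the two forces differ by at most $2\|w_n\|_\infty|D|$. The first assertion follows from
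Gronwall's inequality for $\sup_{x\notin D}|u-\tilde u|$. Now let $x\in D=(a_n-\delta,a_n)$. In the equation for
$\tilde u(x,\cdot)$, replace $\alpha(y-x)$ by $\alpha(y-a_n)$ and $\tilde u(y,t)$ by $u(y,t)$. This produces \eqref{test},
and it changes the force by at most $\delta$ times a constant depending only on $w_n$. Gronwall's inequality gives the
second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
Fix a large $N$. We may assume that $\Lambda_n$ is nondecreasing and that $\Lambda_n\ge1+\|w_n\|_\infty+\|w_n'\|_\infty$. Put
\[
 \delta_n=2^{-n}\eps_n/\Lambda_n,\qquad Q_n=(a_n-\delta_n,a_n).
\]
These intervals are disjoint and lie in $(-\frac12,0)$. By the choice of $\alpha$, no two points of $\bigcup_nQ_n$
interact, and $Q_k$ does not interact with $I_j$ when $j>k$.

Let $u^{N-1}=U$. For $n\ge N$ we construct a solution $u^n$ on $[0,1]$, with the force $w_n$, which is admissible on $B$
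and satisfies
\begin{equation}\label{ind}
\begin{aligned}
 |u^n|&\le1+\textstyle\sum_{i=N}^n2^{-i}\le2 &&\text{outside }Q_N\cup\dots\cup Q_n,\\
 |u^n|&\le d_k+\textstyle\sum_{i=k}^n2^{-i}\le d_k+1 &&\text{on }Q_k,\quad N\le k\le n,\\
 \textstyle\max_t|u^n(x,t)|&\ge d_n-1 &&\text{for }x\in Q_n .
\end{aligned}
\end{equation}
Suppose $u^{n-1}$ has been constructed. At interacting points its values differ by at most
$d_{n-1}+3\le\frac32d_{n-1}$, so it also solves the equation with the force $w_n$. Let $\theta_n$ be given by
Lemma \ref{shoot} for $v=u^{n-1}|_B$. Define $u^n$ by changing the data of $u^{n-1}$ to $(0,\theta_n)$ on $Q_n$. Since
$\Lambda_n\delta_n\le2^{-n}$, Lemma \ref{stab} gives \eqref{ind}.

We check that $u^n$ is admissible. By \eqref{ind}, only the sets $Q_k$ exert a force on a point $y\in B$, and $w_n$ may be
replaced by $w_k$ on $Q_k$. Thus $z=u^n-U$ has zero data on $B$ and satisfies $z_{tt}=G(y,t,U+z)$, where
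\[
 G(y,t,\xi)=\sum_{k=N}^n\int_{Q_k}\alpha(x-y)\,w_k(u^n(x,t)-\xi)\,dx .
\]
For $y\in I_j$ only the terms with $k\ge j$ occur. So $|G|$ and the Lipschitz constants of $G$ in $y\in I_j$ and in $\xi$
are at most
\[
 \sum_{k\ge j}\Lambda_k\delta_k\le\gamma_j:=2^{1-j}\eps_j .
\]
It follows that $|z|,|z_t|\le\gamma_j$ on $I_j$. For $y,y'\in I_j$, the quantity $\Delta=\max_t|z(y,t)-z(y',t)|$ satisfies
\[
 \Delta\le\frac{\gamma_j}2\left(|y-y'|+\frac{|y-y'|}{\ell_j}+\Delta\right),
 \qquad\text{so}\qquad \Delta\le\frac{2\gamma_j}{\ell_j}|y-y'| .
\]
The same argument works on $I_*$, with $\gamma_N$ in place of $\gamma_j$ and $1$ in place of $\ell_j$. Since $N$ is large,
$u^n$ is admissible. This completes the induction.

Now let $(\varphi,\psi)$ equal $(0,\theta_n)$ on each $Q_n$, and $(U(\cdot,0),U_t(\cdot,0))$ elsewhere. These data are
supported in $[-4,3]$, and they are bounded because $0\le\theta_n\le\theta_0$. Let $u$ be the solution with the force $w$.

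Suppose that $T_{\max}>1$, so that $\|u(t)\|_\infty\le M$ on $[0,1]$ for some $M$. Choose $n\ge N$ with $d_n>2M+2$. Then
$u$ also solves the equation with the force $w_n$. Its data agree with those of $u^n$ outside $\bigcup_{k>n}Q_k$, a set of
measure at most $1/\Lambda_n$. By Lemma \ref{stab} and \eqref{ind},
\[
 \max_{0\le t\le1}|u(x,t)|\ge d_n-2>M\qquad\text{for almost every }x\in Q_n .
\]
This contradiction shows that $T_{\max}\le1$.
\end{proof}

\begin{remark}
Theorems \ref{main} and \ref{blow} give a complete answer for forces of polynomial growth, kernels in $L^1\cap L^2$ and
data in $L^2\cap L^\infty$: condition \eqref{Hq} guarantees global existence if and only if $q\ge1$. The force in
Theorem \ref{blow} grows more slowly than $|\eta|^3$, so subcubic growth is no substitute for \eqref{Hq}.

Two questions are not settled here. We do not know whether the restriction $1/q+1/r\le3/2$ on the kernel is optimal, in
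particular whether $\alpha\in L^1$ suffices for pure powers. Nor do we know whether polynomial growth can be dropped when
$q=1$, for instance for $w(\eta)=\sinh\eta$.
\end{remark}

\end{document}
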